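# A short proof of the Ma–Koolen theorem on twice $Q$-polynomial distance-regular graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma and Koolen proved that if a distance-regular graph of diameter four has two $Q$-polynomial orderings, then one of them is dual bipartite or almost dual bipartite. We give a short proof that uses only the basic properties of the Bose–Mesner algebra.

## 1. Introduction

Dickie [3] classified the distance-regular graphs of diameter $d\ge5$ and valency $k\ge3$ with two $Q$-polynomial orderings. Ma and Koolen [6] settled the case $d=4$ by proving the following theorem.

**Theorem 1.** *Let $\Gamma$ be a distance-regular graph of diameter four and valency at least three with two $Q$-polynomial orderings. Then one of them satisfies $a_1^*=a_2^*=a_3^*=0$.*

Together with Dickie's earlier classifications, this extends his list to all $d\ge4$ (Corollary 4 below).

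**The previous proof.** The proof in [6] is the only one I know of. It relies on:

- Dickie's theorem that twice $Q$-polynomial graphs are thin and dual thin, its consequences for Krein parameters, and his reduction lemma [3, 7.1.1, 5.1.2, 8.2.1];
- Suzuki's classifications of imprimitive $Q$-polynomial schemes and of multiple $Q$-polynomial orderings [9, 10];
- the theory of tight graphs [4, 7, 8];
- further results on multiplicities, signs of cosines, graphs with large $a_1$, and antipodality.

**What is new.** We prove Theorem 1 without any of these results. One formula (Lemma 2) expresses $a_1^*,a_2^*,a_3^*$ as multiples of a single number $\varepsilon$, and we show that $\varepsilon=0$ for one of the orderings. There are three cases. Two take a few lines each, and replace the appeals to Dickie and Suzuki. The third follows from one matrix identity on the neighbourhood of a vertex. It needs neither a bipartite/non-bipartite distinction nor a proof of antipodality.

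**Credit for ideas.** Lemma 2 is a form of Leonard's recurrence [5] and of the Askey–Wilson relation of Terwilliger and Vidunas [11]; we include a direct proof. In the third case, relations (7) and (10) appear in [6], as does the idea of comparing the integrality of a local eigenvalue with the sign of a cosine. Identity (9) is a direct substitute for the local strong regularity of tight graphs [4, 7].

## 2. Notation

Everything in this section is standard; see [1, Chapters 2 and 4]. Let $\Gamma$ be distance-regular of diameter four, with $n$ vertices, valency $k$, and intersection numbers $a_i,b_i,c_i$. Its distance matrices $A_0=I,\ A_1=A,\dots,A_4$ span the Bose–Mesner algebra $M$, and $A_i$ is a polynomial of degree $i$ in $A$.

Let $E_0=J/n,E_1,\dots,E_4$ be the primitive idempotents, with ranks $m_i$ and eigenvalues $\theta_i$. The $\theta_i$ are distinct, $\theta_0=k$, and $-k\le\theta_i<k$ for $i>0$. We have $(n/m_j)E_j=\sum_i u_i(\theta_j)A_i$, where the cosines $u_i=u_i(\theta)$ satisfy $u_0=1$ and
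$$c_iu_{i-1}+a_iu_i+b_iu_{i+1}=\theta u_i. \tag{1}$$
In particular,
$$u_1=\frac{\theta}{k},\qquad u_2=\frac{\theta^2-a_1\theta-k}{kb_1},\qquad u_1-u_2=(1-u_1)\frac{\theta+1}{b_1}. \tag{2}$$

The Krein parameters are defined by $E_i\circ E_j=n^{-1}\sum_h q^h_{ij}E_h$, where $\circ$ is the entrywise product. They are nonnegative, and $m_hq^h_{ij}$ is symmetric in $h,i,j$.

The ordering $E_0,\dots,E_4$ is *$Q$-polynomial* if $q^h_{ij}$ is zero whenever one index exceeds the sum of the other two, and nonzero whenever one index equals the sum of the other two. For such an ordering put
$$a_i^*=q^i_{1i},\qquad m=m_1,\qquad \sigma_i=u_i(\theta_1),\qquad S=\frac nmE_1=\sum_i\sigma_iA_i .$$
Note that $a_0^*=0$. An ordering with $a_1^*=a_2^*=a_3^*=0$ is *dual bipartite* if $a_4^*=0$, and *almost dual bipartite* otherwise.

## 3. Two lemmas on a single ordering

Fix a $Q$-polynomial ordering $E_0,\dots,E_4$.

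**Lemma 2.** *There are real numbers $\beta,\gamma$ with*
$$\theta_{i-1}+\theta_{i+1}=\beta\theta_i+\gamma\qquad(i=1,2,3). \tag{3}$$
*Put $\varepsilon=m(1-\beta\sigma_1+\sigma_2)$. If $a_j^*=0$ for some $j\ge1$, then*
$$a_i^*=\varepsilon\,\frac{(\theta_i-k)(\theta_i-\theta_j)}{(\theta_i-\theta_{i-1})(\theta_i-\theta_{i+1})}\qquad(i=1,2,3). \tag{4}$$

*Proof.* For $r\le3$, the matrix $S\circ A^r-\sigma_rA^r$ is a combination of $A_0,\dots,A_{r-1}$, so it is a polynomial in $A$ of degree less than $r$. The coefficient of $E_i$ in $mS\circ A^r$ is therefore
$$\sum_h q^i_{1h}\theta_h^r=m\sigma_r\theta_i^r+(\text{a fixed polynomial of degree}<r\text{ in }\theta_i). \tag{5}$$
Hence for every polynomial $F(X,Y)$ of total degree at most three there is a unique polynomial $\widehat F(X)$, of degree at most $\deg F$, such that
$$\widehat F(\theta_i)=\sum_h q^i_{1h}F(\theta_i,\theta_h)\qquad(0\le i\le4).$$

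Let $P$ range over the four-dimensional space spanned by $X^2+Y^2,\ XY,\ X+Y,\ 1$, and take $F=(X-Y)P$. Since $F$ is antisymmetric and $m_iq^i_{1h}$ is symmetric in $i,h$, we have $\sum_i m_i\widehat F(\theta_i)=0$. So $\widehat F$ lies in a three-dimensional space, and $\widehat F=0$ for some $P\ne0$.

For this $P$, the equations $\widehat F(\theta_i)=0$ for $i=0,1,2,3$ give successively $P(\theta_i,\theta_{i+1})=0$. Thus for $i=1,2,3$ the polynomial $P(\theta_i,Y)$ has the two roots $\theta_{i-1},\theta_{i+1}$. If $P$ had no $Y^2$ term, these three polynomials would vanish identically, and so would $P$. We may therefore scale $P$ to
$$P=X^2-\beta XY+Y^2-\gamma(X+Y)-\delta .$$
Then $P(\theta_i,Y)=(Y-\theta_{i-1})(Y-\theta_{i+1})$ for $i=1,2,3$, which gives (3).

Finally, $\widehat P(\theta_i)=a_i^*P(\theta_i,\theta_i)$ for $0\le i\le 4$. By (5), $\widehat P$ has degree at most two and its $X^2$ coefficient is $\varepsilon$. Since $a_0^*=a_j^*=0$, we get $\widehat P=\varepsilon(X-k)(X-\theta_j)$, which gives (4). ∎

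**Lemma 3.** *Suppose $a_4^*=0$. Then $E_1\circ E_4$ is a multiple of $E_3$, and $u_i(\theta_1)u_i(\theta_4)=u_i(\theta_3)$ for all $i$. Moreover $\theta_1\neq0$ and*
$$\theta_1\theta_4=k\theta_3,\qquad \varepsilon=m\sigma_2,\qquad \theta_1^2+(\theta_3-\theta_2)\theta_1-k\theta_2=0. \tag{6}$$

*Proof.* We have $q^h_{14}=0$ for $h\ne3$, so $E_1\circ E_4$ is a multiple of $E_3$. Dividing by the diagonal entries gives the identity for the cosines. Its case $i=1$ is $\theta_1\theta_4=k\theta_3$.

Subtracting (3) for $i=3$ from (3) for $i=1$ gives
$$k-\theta_4=\beta(\theta_1-\theta_3)=\beta\theta_1(k-\theta_4)/k.$$
So $\beta\theta_1=k$. Thus $\beta\sigma_1=1$ and $\varepsilon=m\sigma_2$. Now (3) for $i=1$ gives $\gamma=\theta_2$, and (3) for $i=2$, multiplied by $\theta_1$, is the last equation of (6). ∎

## 4. Proof of Theorem 1

Let $(E_i)$ and $(\tilde E_i)$ be the two orderings, with $\tilde E_1=E_j$ and $E_1=\tilde E_l$. Symbols without a tilde refer to the first ordering.

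Join distinct $h,i\in\{0,\dots,4\}$ when $q^h_{ji}\ne0$. Since $(\tilde E_i)$ is $Q$-polynomial, the resulting graph $\Delta$ is a path, which starts $0,j,\dots$ and lists the indices in the second ordering. Since $(E_i)$ is $Q$-polynomial, distinct $h,i$ are joined whenever $h+i=j$ or $|h-i|=j$.

The orderings differ, so $j,l\ne1$. After interchanging them if necessary, we have $j=2$, or $j=3$, or $j=l=4$.

### Case 1: $j=2$

In $\Delta$ the vertex $2$ is joined to $0$ and $4$, hence not to $1$ or $3$. So $a_2^*=0$ and $q^3_{22}=0$. Comparing the coefficients of $E_3$ in $(E_1\circ E_1)\circ E_2=E_1\circ(E_1\circ E_2)$ gives
$$a_1^*q^3_{12}+q^2_{11}q^3_{22}=(a_2^*+a_3^*)\,q^3_{12}.$$
Hence $a_1^*=a_3^*$. By (4), this says
$$\varepsilon=\varepsilon\,\frac{\theta_3-k}{\theta_3-\theta_4}.$$
Since $\theta_4\ne k$, we get $\varepsilon=0$, and so $a_1^*=a_2^*=a_3^*=0$.

### Case 2: $j=3$

The vertex $1$ is joined to $2$ and $4$, so $\Delta$ is $0,3,2,1,4$ or $0,3,4,1,2$. In either case $l=3$. Interchanging the orderings therefore swaps $\theta_1$ and $\theta_3$, and we may assume $\theta_1<\theta_3$.

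Since $1$ is not joined to $3$, we have $a_3^*=0$. By (4),
$$a_1^*=\frac{\varepsilon}{\theta_1-\theta_2}\,(\theta_1-\theta_3),\qquad a_2^*=\frac{\varepsilon}{\theta_1-\theta_2}\,(k-\theta_2).$$
If $\varepsilon\ne0$, these have opposite signs. Krein parameters are nonnegative, so $\varepsilon=0$ and $a_1^*=a_2^*=a_3^*=0$.

### Case 3: $j=l=4$

The path $\Delta$ starts $0,4$ and ends at $1$, which is joined to $3$. So it is $0,4,2,3,1$. Interchanging the orderings swaps $\theta_1,\theta_4$ and fixes $\theta_2,\theta_3$. Since $1$ is not joined to $4$, we have $a_4^*=0$, and by symmetry $\tilde a_4^*=0$. Put $t=\theta_2$ and $\rho_i=u_i(\theta_4)$.

**Step 1: reduction to an inequality.** By Lemma 3 for both orderings, $\theta_1$ and $\theta_4$ are the two roots of $X^2+(\theta_3-t)X-kt$. Their product is also $k\theta_3$. Hence
$$\theta_3=-t,\qquad \theta_1+\theta_4=2t,\qquad \theta_1\theta_4=-kt. \tag{7}$$
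Here $t>0$, because $4t(t+k)=(\theta_1-\theta_4)^2>0$ and $t+k\ge0$.

By (4), (6) and (7),
$$a_1^*=m\sigma_2\,\frac{\theta_1-\theta_4}{\theta_1-t}=2m\sigma_2 .$$
So $\sigma_2\ge0$, and by symmetry $\rho_2\ge0$. If either is zero, then $\varepsilon=0$ for the corresponding ordering, and we are done by (4). By Lemma 3 and (2), it therefore suffices to prove
$$kb_1\sigma_2\rho_2=kb_1u_2(-t)=t^2+a_1t-k\le0. \tag{8}$$

**Step 2: an identity on a neighbourhood.** Let $f_v$ be column $v$ of $\sum_i\sigma_iA_i$, and let $g_w$ be column $w$ of $\sum_i\rho_iA_i$. These lie in the eigenspaces of $\theta_1$ and $\theta_4$, respectively. Their product $f_v\circ g_w$ lies in the eigenspace of $\theta_3$ (compare [2]). Indeed, for any $z$ orthogonal to that eigenspace, $\sum_{v,w}\langle z,f_v\circ g_w\rangle^2$ is a multiple of $z^{\top}(E_1\circ E_4)z=0$.

Fix a vertex $x$ and neighbours $v,w$ of $x$, possibly equal. Then $f_v(x)=\sigma_1$ and $g_w(x)=\rho_1$. The three eigenvalue equations at $x$ give
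$$\sum_{y\sim x}\bigl(f_v(y)-\sigma_1\bigr)\bigl(g_w(y)-\rho_1\bigr)=(\theta_3-\theta_1-\theta_4+k)\,\sigma_1\rho_1=-t(1-\sigma_1)(1-\rho_1),$$
where we used $\theta_1=k\sigma_1$, $\theta_4=k\rho_1$ and $\theta_3=k\sigma_1\rho_1=-t$.

Let $B$ be the adjacency matrix of the $a_1$-regular graph induced on the neighbours of $x$. Let $D=J-I-B$ be that of its $b_1$-regular complement. Put $p=(\theta_1+1)/b_1$ and $p'=(\theta_4+1)/b_1$. By (2),
$$f_v(y)-\sigma_1=(1-\sigma_1)(I-pD)_{vy},\qquad g_w(y)-\rho_1=(1-\rho_1)(I-p'D)_{yw}$$
for $y\sim x$. Thus
$$(I-pD)(I-p'D)=-tJ. \tag{9}$$

**Step 3: the diagonal and the trace.** The diagonal of (9) gives $pp'=-(t+1)/b_1$. By (7), we also have $b_1^2pp'=1+2t-kt$. Comparing these and substituting $k=1+a_1+b_1$ gives
$$b_1=a_1t-t-1,\qquad k=a_1(t+1)-t. \tag{10}$$

By (7) again, $p+p'=2(t+1)/b_1=-2pp'$. So the left side of (9) equals $(1-pp')I+pp'(D+I)^2$. On vectors orthogonal to the all-ones vector, $J=0$ and $D+I=-B$. On this space, therefore, $B^2=\xi^2I$, where $\xi>0$ is given by
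$$\xi^2=1+\frac{b_1}{t+1}=\frac{a_1t}{t+1}.$$
In particular $a_1>0$.

Since $B$ has trace zero, $a_1=r\xi$ for some positive integer $r$. Thus $-\xi$ is a rational eigenvalue of an integer matrix, so $\xi$ is an integer. Now
$$r=\frac{a_1}{\xi}=\xi+\frac{\xi}{t},$$
so $\xi/t$ is a positive integer. Hence $\xi\ge t$, and $a_1=\xi^2(t+1)/t\ge t(t+1)$. By (10),
$$t^2+a_1t-k=t(t+1)-a_1\le0 .$$
This is (8), and Theorem 1 is proved. ∎

## 5. The classification

For completeness we deduce the classification stated in [6]. Only this section uses results beyond Section 2. They are the two earlier classifications of Dickie that [6] also uses for this deduction. For a distance-regular graph of diameter $d$ and valency at least three, they say the following, with (i)–(iv) as listed below.

- **(D1)** [3, Theorem 8.1.2] If $d\ge5$ and there are two $Q$-polynomial orderings, the graph is one of (i)–(iv).
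- **(D2)** [3, Theorem 3.1.4] If $d\ge4$ and some $Q$-polynomial ordering has $a_1^*=\dots=a_{d-1}^*=0\ne a_d^*$, the graph is one of (ii)–(iv).

**Corollary 4** (Dickie; Ma and Koolen). *A distance-regular graph of diameter $d\ge4$ and valency $k\ge3$ with two $Q$-polynomial orderings is one of the following:*

- *(i) the cube $H(d,2)$ with $d$ even;*
- *(ii) the halved cube $\frac12H(2d+1,2)$;*
- *(iii) the folded cube $\tilde H(2d+1,2)$;*
- *(iv) the dual polar graph $[{}^2A_{2d-1}(q)]$, with $q$ a prime power;*
- *(v) a Hadamard graph, with intersection array $\{k,k-1,k/2,1;\,1,k/2,k-1,k\}$ and $4\mid k$.*

*Proof.* By (D1), Theorem 1 and (D2), we may assume that $d=4$ and that $(E_i)$ is dual bipartite. We show that (v) holds. Recall that $E_1$ generates $M$ under $\circ$ (with unit $J$), so the $\sigma_i$ are distinct. Likewise $\tilde E_1$ generates $M$.

Entrywise multiplication by $S$ interchanges $M_+=\langle E_0,E_2,E_4\rangle$ and $M_-=\langle E_1,E_3\rangle$. Its spectrum $\{\sigma_0,\dots,\sigma_4\}$ is therefore symmetric about $0$. Also, $M_+$ and $M_-$ are spanned by the even and the odd entrywise powers of $S$, respectively.

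Thus $M_+$ is a proper $\circ$-subalgebra and cannot contain $\tilde E_1$, so $\tilde E_1=E_3$. Entrywise multiplication by $E_3$ also interchanges $M_+$ and $M_-$, so $\tilde a_4^*=0$. As in Case 2, $\tilde E_3=E_1$.

Lemma 3 for both orderings gives $\theta_1\theta_4=k\theta_3$ and $\theta_3\tilde\theta_4=k\theta_1\ne0$. Hence $\theta_4\tilde\theta_4=k^2$. This forces $\theta_4=-k$, so $\Gamma$ is bipartite and $0<|\sigma_1|<1$.

Since $a_1^*=0$, formula (4) with $j=4$ gives $\varepsilon=0$, so $\sigma_2=0$ by (6). The symmetry of the spectrum now gives $\{\sigma_3,\sigma_4\}=\{-\sigma_1,-1\}$. Equation (1) for $i=4$ gives $\sigma_3=\sigma_1\sigma_4$. Hence
$$(\sigma_0,\dots,\sigma_4)=(1,\sigma_1,0,-\sigma_1,-1).$$
Equation (1) for $i=1,2,3$ now yields $\theta_1\sigma_1=1$, $c_2=b_2$ and $b_3=1$. This is the array in (v). The graphs with this array are those arising from Hadamard matrices of order $k$ [1, Section 1.8], and $k\ge3$ then implies $4\mid k$. ∎
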